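\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Recon}{\mathcal{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}

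\begin{document}

\title[Reconstruction of Triebel--Lizorkin type]{A short proof of the reconstruction theorem of Triebel--Lizorkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regularity structures, Reconstruction theorem, Triebel--Lizorkin spaces, Partitions of unity}

\begin{abstract}
A distribution which is known approximately near each point can be approximated globally by patching its local descriptions with a partition of unity. Hairer's reconstruction theorem produces an exact global object from such data, and Hensel and Rosati extended it to modelled distributions of Triebel--Lizorkin type. We prove their theorem, for all $1\leq p<\infty$, $1\leq q\leq\infty$ and every scaling, by letting the mesh of the partition tend to zero. The argument uses no wavelets, discretized spaces, vanishing moments or convolution identities, and the only theorem it imports from harmonic analysis is the scalar Hardy--Littlewood inequality. The resulting bounds do not involve the norms of the re-expansion maps.
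\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many objects in analysis are easier to describe near a point than as a whole. A smooth function is described by its Taylor polynomials, an integral by its increments over short intervals, and the solution of a singular stochastic PDE by finitely many explicit functionals of the noise. In each case one needs a principle which turns consistent local descriptions into one global object. For integrals this is the sewing lemma \cite{Gub}. In the theory of regularity structures it is the reconstruction theorem.

Hairer \cite{Hai} measured consistency in H\"older norms, Hairer and Labb\'e \cite{HL} in Besov norms, and Hensel and Rosati \cite{HR} in Triebel--Lizorkin norms. The last setting has a difficulty of its own: the norm over the scales is taken before the norm over space, so the scales cannot be treated one at a time.

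This note gives a short proof of the full reconstruction theorem of Hensel and Rosati \cite[Thm 5.1]{HR}, see Theorem \ref{thm:main}. If $F_y$ is the local description at $y$ and $\rho^\mu_y$ is a bump function of width $\mu$ and mass one around $y$, then the reconstruction is
\begin{equation}\label{eq:idea}
\lim_{n\to\infty}\int_{\R^d}\rho^{2^{-n}}_y F_y\dd y.
\end{equation}
Here $F_y$ is \emph{multiplied} by the bump function, so nothing is smoothed. We first fix the setting, and then explain what this saves in comparison with earlier proofs.

\subsection*{Regularity structures}
Our conventions are those of \cite{HR}. Fix a scaling $\s\in\N^d$ and put $|\s|=\sum_i\s_i$, $\|x\|_\s=\max_i|x_i|^{1/\s_i}$ and $\lambda^\s x=(\lambda^{\s_i}x_i)_i$. The function $\|\cdot\|_\s$ obeys the triangle inequality, and its closed balls $Q(x,R)$ are boxes of volume $2^dR^{|\s|}$. A multi-index $k$ has scaled degree $|k|_\s=\sum_i\s_ik_i$. Let $\B^r$ be the set of smooth functions $\eta$ supported in $Q(0,1)$ with $\|\eta\|_{\mathcal C^r}:=\max_{|k|_\s\leq r}\|\partial^k\eta\|_\infty\leq1$, and write
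\[
\eta^\lambda_x(z)=\lambda^{-|\s|}\eta\big(\lambda^{-\s}(z-x)\big).
\]

A \emph{regularity structure} $(\A,\T,\G)$ has three parts: a locally finite set $\A\subset\R$ which is bounded below, a direct sum $\T=\bigoplus_{\zeta\in\A}\T_\zeta$ of Banach spaces, and a group $\G$ of linear maps of $\T$ such that $(\Gamma-1)\T_\zeta\subset\bigoplus_{\beta<\zeta}\T_\beta$ for $\Gamma\in\G$. The component of $\tau$ in $\T_\zeta$ is $\Q_\zeta\tau$, and its norm is $|\tau|_\zeta$. We fix $\gamma>0$. Then $\A_\gamma=\A\cap(-\infty,\gamma)$ is finite, we set $\T^-_\gamma=\bigoplus_{\zeta\in\A_\gamma}\T_\zeta$, and $r$ is the least integer exceeding $|\zeta|$ for all $\zeta\in\A_\gamma$.

A \emph{model} $(\Pi,\Gamma)$ consists of continuous linear maps $\Pi_x\colon\T\to\D'(\R^d)$ and elements $\Gamma_{x,y}\in\G$ with $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ and $\Pi_y=\Pi_x\Gamma_{x,y}$, such that
\begin{equation}\label{eq:model}
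|\langle\Pi_x\tau,\eta^\lambda_x\rangle|\leq\|\Pi\|\,\lambda^\zeta|\tau|_\zeta,
\qquad
|\Gamma_{x,y}\tau|_\beta\leq\|\Gamma\|\,\|x-y\|_\s^{\zeta-\beta}|\tau|_\zeta
\end{equation}
for $\beta\leq\zeta$ in $\A_\gamma$, $\tau\in\T_\zeta$, $\eta\in\B^r$, $\lambda\in(0,1]$, $x\in\R^d$ and $y\in Q(x,1)$. The finite numbers $\|\Pi\|$ and $\|\Gamma\|$ are the best constants. For two models, $\|\Pi-\bar\Pi\|$ and $\|\Gamma-\bar\Gamma\|$ are the best constants for the differences. The \emph{polynomial structure} has homogeneities $\N_0$, its space $\bar\T_\zeta$ is spanned by the monomials $X^k$ with $|k|_\s=\zeta$, and its canonical model satisfies $\Pi_xX^k=(\cdot-x)^k$.

Averages are denoted by $\fint$. Implicit constants depend only on $d$, $\s$, $\A_\gamma$, the exponents in the statement at hand, and one bump function $\rho$ fixed in Section \ref{sec:analysis}.

\subsection*{Earlier proofs of the reconstruction theorem}
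The proofs in \cite{Hai,HL,HR} use wavelets. The one in \cite{HR} rests on a wavelet description of Triebel--Lizorkin spaces, a convergence criterion in these spaces, a discretized space of modelled distributions, and repeated use of the Fefferman--Stein inequality \cite{FS}. On the H\"older and Besov scales there are short proofs by semigroups \cite{OW,Hos,Bai}, in which the bounds are formulated through the kernel of the semigroup. There are also proofs by specially designed mollifiers \cite{FH,CZ,BL}. We use the language of germs introduced by Caravenna and Zambotti \cite{CZ}.

The shortest earlier argument for Triebel--Lizorkin norms that we know of is due to Zorin-Kranich \cite{ZK}. Following \cite{CZ}, he builds a mollifier with vanishing moments whose dyadic differences factor as a convolution. Each increment of the approximating sequence is then split into two terms. One of them requires a Taylor expansion of the test function, together with control of $F_y-F_x$ at all scales below the distance from $x$ to $y$. The other is summed with the Fefferman--Stein inequality. His Triebel--Lizorkin result concerns the isotropic scaling and $p,q>1$, and it does not address the regularity of the reconstructed distribution. On the other hand, the hypotheses in \cite{CZ,ZK} involve a single test function, whereas we use the bounds for all test functions that a model provides by definition.

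The wavelet, semigroup and mollifier proofs all approximate the reconstruction by functions. Already for a constant family $F_y=\xi$ this creates a smoothing error. The integral in \eqref{eq:idea} reproduces a constant family exactly. As a result, the moments, the factorization, the splitting and the Taylor expansion all disappear, and a single estimate, \eqref{eq:onestep}, is left.

The idea of replacing wavelets by smooth partitions of unity is due to Singh and Teichmann \cite{ST}, whose method is the closest to ours. They use it to prove the Besov reconstruction bound for smooth models, and they reach general models through a mollification of models and a density theorem for modelled distributions. We need neither, because we take \eqref{eq:idea} as the definition for every model. The passage to Triebel--Lizorkin norms, endpoints included, is made by Proposition \ref{prop:gain}, which yields existence and uniqueness alike. This proposition plays the role of the scaling condition in \cite{ZK}, and as in that paper one series gives both the convergence and the bound. The power $\theta<1$ in its proof is a standard device for these spaces, cf.\ \cite{FJ,HR}.

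Section \ref{sec:analysis} proves Proposition \ref{prop:gain}. Section \ref{sec:modelled} recalls the spaces of modelled distributions and extracts the one property of them that the construction needs. The reconstruction theorem is stated and proved in Section \ref{sec:reconstruction}, and Section \ref{sec:besov} records its Besov analogue.

\section{Some real analysis}\label{sec:analysis}

Fix $1\leq p<\infty$ and $1\leq q\leq\infty$. We write $L^p=L^p(\R^d,\mathrm{d}x)$ and $L^q_\lambda=L^q((0,1],\lambda^{-1}\mathrm{d}\lambda)$. For a measurable function $g\geq0$ of $(x,\lambda)\in\R^d\times(0,1]$, let
\[
\|g\|_{L^pL^q}=\big\|\,\|g(x,\lambda)\|_{L^q_\lambda}\big\|_{L^p},
\qquad
\cN[g]=\|\lambda^{-\gamma}g\|_{L^pL^q}.
\]
For $\beta\in\R$, let $\B^r_\beta$ consist of those $\eta\in\B^r$ which annihilate the monomials of scaled degree at most $\beta$. For $\beta<0$ this is no restriction.

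\begin{definition}\label{def:F}
Let $\beta\in\R$, and let $r'\geq r$ be an integer with $r'>|\beta|$. The space $F^\beta_{p,q}$ consists of the distributions $\xi$ with finite norm
\begin{equation}\label{eq:Fnorm}
\|\xi\|_{F^\beta_{p,q}}
=\Big\|\lambda^{-\beta}\sup_{\eta\in\B^{r'}_\beta}|\langle\xi,\eta^\lambda_x\rangle|\Big\|_{L^pL^q}
+\Big\|\sup_{\eta\in\B^{r'}}|\langle\xi,\eta^1_x\rangle|\Big\|_{L^p},
\end{equation}
where the second term is omitted if $\beta<0$.
\end{definition}

We measure the size of a distribution on $Q(x,\lambda)$ by the seminorm
\[
\|\xi\|_{x,\lambda}=\sup_{\eta\in\B^r}|\langle\xi,\eta^\lambda_x\rangle|.
\]
Since $\eta^\mu_x=(\eta_0^{\mu/\lambda})^\lambda_x$, we have
\begin{equation}\label{eq:compare}
\|\xi\|_{x,\mu}\leq(\lambda/\mu)^{|\s|+r}\|\xi\|_{x,\lambda},\qquad 0<\mu\leq\lambda.
\end{equation}
Fix any smooth function $\rho$ with support in $Q(0,1/2)$ and $\int\rho=1$. Then $\int\rho^\mu_y(z)\dd y=1$ for all $z$. Hence, for every distribution $\xi$ and every test function $\varphi$,
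\begin{equation}\label{eq:unity}
\langle\xi,\varphi\rangle=\int_{\R^d}\langle\xi,\rho^\mu_y\varphi\rangle\dd y.
\end{equation}
The first lemma says that the pieces in this decomposition are test functions at scale $\mu$, centred at any point near $y$.

\begin{lemma}\label{lem:piece}
Let $0<\mu\leq\lambda\leq1$ and $\eta\in\B^r$. The product $\rho^\mu_y\eta^\lambda_x$ vanishes unless $y\in Q(x,3\lambda/2)$, and every distribution $\xi$ satisfies
\[
|\langle\xi,\rho^\mu_y\eta^\lambda_x\rangle|\lesssim\lambda^{-|\s|}\|\xi\|_{z,\mu}
\qquad\text{for all }z\in Q(y,\mu/2).
\]
\end{lemma}

\begin{proof}
The first claim follows by comparing supports. For the second, note that $\rho^\mu_y\eta^\lambda_x=\lambda^{-|\s|}\psi^\mu_z$, where
\[
\psi(u)=\rho\big(u+\mu^{-\s}(z-y)\big)\,\eta\big((\mu/\lambda)^\s u+\lambda^{-\s}(z-x)\big).
\]
The first factor is supported in $Q(0,1)$. As $\mu\leq\lambda$, Leibniz's rule gives $\|\psi\|_{\mathcal C^r}\lesssim1$.
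\end{proof}

Adding up the pieces, we can bound a large scale by a small one.

\begin{lemma}\label{lem:local}
Let $0<\theta\leq1$. Uniformly over distributions $\xi$, points $x$ and scales $0<\mu\leq\lambda\leq1$,
\[
\|\xi\|_{x,\lambda}\lesssim\Big(\frac\lambda\mu\Big)^{|\s|(\frac1\theta-1)}
\bigg(\fint_{Q(x,2\lambda)}\|\xi\|_{z,\mu}^\theta\dd z\bigg)^{\frac1\theta}.
\]
\end{lemma}

\begin{proof}
Denote the last factor by $a$. Fix $\eta\in\B^r$ and put $h(y)=\lambda^{|\s|}|\langle\xi,\rho^\mu_y\eta^\lambda_x\rangle|$. By Lemma \ref{lem:piece}, $h(y)^\theta\lesssim\|\xi\|^\theta_{z,\mu}$ for all $z\in Q(y,\mu/2)$, and this box lies in $Q(x,2\lambda)$ whenever $h(y)\neq0$. Taking $z=y$ gives the first of the following bounds, and averaging over $z$ gives the second:
\[
\fint_{Q(x,2\lambda)}h^\theta\lesssim a^\theta,
\qquad
\sup h^\theta\lesssim(\lambda/\mu)^{|\s|}a^\theta.
\]
Therefore, by \eqref{eq:unity},
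\[
|\langle\xi,\eta^\lambda_x\rangle|\lesssim\fint_{Q(x,2\lambda)}h
\leq(\sup h)^{1-\theta}\fint_{Q(x,2\lambda)}h^\theta
\lesssim(\lambda/\mu)^{|\s|(\frac1\theta-1)}a.\qedhere
\]
\end{proof}

Let $\M w(x)=\sup_{R>0}\fint_{Q(x,R)}|w|$. The Hardy--Littlewood inequality states that
\begin{equation}\label{eq:HL}
\|\M w\|_{L^{\bar p}}\lesssim\|w\|_{L^{\bar p}},\qquad1<\bar p<\infty.
\end{equation}
For $d=1$ see \cite[Ch.\ I, Thm 1]{SteinSI}. The case of our boxes follows, because $\M$ is dominated by the composition of the one-dimensional maximal operators in the $d$ variables.

The next lemma is the analogue for averages of Stein's inequality for conditional expectations \cite{SteinLP}. The cases we use also follow from \cite{FS}, but the usual duality argument derives the lemma from \eqref{eq:HL} in a few lines.

\begin{lemma}\label{lem:average}
Let $1<\bar p<\infty$ and $1\leq\bar q\leq\infty$. For measurable $g\geq0$, put $Ag(x,\lambda)=\fint_{Q(x,2\lambda)}g(y,\lambda)\dd y$. Then $\|Ag\|_{L^{\bar p}L^{\bar q}}\lesssim\|g\|_{L^{\bar p}L^{\bar q}}$.
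\end{lemma}

\begin{proof}
Let $S(y)=\|g(y,\lambda)\|_{L^{\bar q}_\lambda}$, which we may assume to lie in $L^{\bar p}$. If $\bar q=\infty$, then $Ag(\cdot,\lambda)\leq\M S$ for almost every $\lambda$, and \eqref{eq:HL} applies.

If $\bar q<\infty$, put $h=g^{\bar q}S^{1-\bar q}$, with $h=0$ where $S\in\{0,\infty\}$. Almost everywhere we have $\int_0^1h\,\frac{\mathrm{d}\lambda}\lambda=S$ and $g=h^{1/\bar q}S^{1-1/\bar q}$. H\"older's inequality gives $(Ag)^{\bar q}\leq Ah\,(\M S)^{\bar q-1}$. With $U=\int_0^1Ah\,\frac{\mathrm{d}\lambda}\lambda$, it follows that
\[
\|Ag\|_{L^{\bar q}_\lambda}\leq U^{1/\bar q}(\M S)^{1-1/\bar q}\leq U+\M S.
\]
Let $\bar p'$ be the conjugate exponent. For $w\geq0$, Fubini's theorem and \eqref{eq:HL} yield
\[
\int Uw=\int_{\R^d}\int_0^1h(y,\lambda)\Big(\fint_{Q(y,2\lambda)}w\Big)\frac{\mathrm{d}\lambda}\lambda\dd y
\leq\int S\,\M w\lesssim\|S\|_{L^{\bar p}}\|w\|_{L^{\bar p'}}.
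\]
Thus $\|U\|_{L^{\bar p}}+\|\M S\|_{L^{\bar p}}\lesssim\|S\|_{L^{\bar p}}$.
\end{proof}

For $\lambda\in(0,1]$, define $n_\lambda\in\N_0$ by $\lambda/2<2^{-n_\lambda}\leq\lambda$, so that $n_{2^{-j}\lambda}=n_\lambda+j$. The two preceding lemmas combine as follows. If each member of a sequence of distributions is small at its own scale, then testing it $j$ scales higher gains a geometric factor.

\begin{proposition}\label{prop:gain}
Uniformly over sequences $(\xi_n)_{n\geq0}$ of distributions and over $j\geq0$,
\[
\cN\big[\|\xi_{n_\lambda+j}\|_{x,\lambda}\big]\lesssim2^{-j\gamma/2}\,\cN\big[\|\xi_{n_\lambda}\|_{x,\lambda}\big].
\]
\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ with $|\s|(1/\theta-1)=\gamma/2$. Put $g(x,\lambda)=\lambda^{-\gamma}\|\xi_{n_\lambda}\|_{x,\lambda}$ and $g_j(x,\lambda)=g(x,2^{-j}\lambda)$. Lemma \ref{lem:local} with $\mu=2^{-j}\lambda$ gives
\[
\lambda^{-\gamma}\|\xi_{n_\lambda+j}\|_{x,\lambda}\lesssim2^{j\gamma/2}\,2^{-j\gamma}\big(A(g_j^\theta)(x,\lambda)\big)^{1/\theta}.
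\]
Lemma \ref{lem:average} with $\bar p=p/\theta>1$ and $\bar q=q/\theta$ shows that $\|(A(g_j^\theta))^{1/\theta}\|_{L^pL^q}\lesssim\|g_j\|_{L^pL^q}$. Finally, $\|g_j\|_{L^pL^q}\leq\|g\|_{L^pL^q}$ because $\lambda^{-1}\mathrm{d}\lambda$ is invariant under dilations.
\end{proof}

\section{Modelled distributions and their germs}\label{sec:modelled}

We now recall the spaces of Hensel and Rosati. Given a model $(\Pi,\Gamma)$ and a function $f\colon\R^d\to\T^-_\gamma$, write $\Delta_{\Gamma,h}f(x)=f(x+h)-\Gamma_{x+h,x}f(x)$.

\begin{definition}\label{def:modelled}
The space $\F^\gamma_{p,q}$ consists of the measurable $f\colon\R^d\to\T^-_\gamma$ for which
\[
\tn{f}=\max_{\zeta\in\A_\gamma}\big\||f(x)|_\zeta\big\|_{L^p}
+\max_{\zeta\in\A_\gamma}\cN\bigg[\lambda^\zeta\fint_{Q(0,4\lambda)}|\Delta_{\Gamma,h}f(x)|_\zeta\dd h\bigg]
\]
is finite. If $\bar f$ belongs to the corresponding space for a second model $(\bar\Pi,\bar\Gamma)$, the distance $\tn{f;\bar f}$ is given by the same expression, with $f-\bar f$ in the first term and $\Delta_{\Gamma,h}f-\Delta_{\bar\Gamma,h}\bar f$ in the second.
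\end{definition}

The construction of the reconstruction operator will see $f$ only through the distributions $\Pi_xf(x)$.

\begin{definition}
A \emph{germ} is a family $F=(F_x)_{x\in\R^d}$ of distributions such that $x\mapsto\langle F_x,\varphi\rangle$ is measurable for each test function $\varphi$, and $x\mapsto\|F_x\|_{x,1}$ is locally integrable. Its \emph{oscillation} is
\[
\omega_F(x,\lambda)=\fint_{Q(x,2\lambda)}\|F_y-F_x\|_{y,\lambda}\dd y.
\]
\end{definition}

All functions integrated here and below are measurable. Indeed, our test functions depend continuously on their parameters, so their pairings with $F_x$ are jointly measurable. Moreover, suprema over test functions can be restricted to countable subsets which are dense in the smooth topology.

\begin{proposition}\label{prop:germ}
Let $f$ and $\bar f$ be as in Definition \ref{def:modelled}. Then $F_x=\Pi_xf(x)$ and $\bar F_x=\bar\Pi_x\bar f(x)$ are germs, and
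\[
\cN[\omega_F]\lesssim\|\Pi\|\,\tn{f},
\qquad
\cN[\omega_{F-\bar F}]\lesssim\|\Pi\|\,\tn{f;\bar f}+\|\Pi-\bar\Pi\|\,\tn{\bar f}.
\]
\end{proposition}

\begin{proof}
The map $\Gamma_{x,y}-1$ strictly lowers homogeneities. By \eqref{eq:model}, its operator norm on $\T^-_\gamma$ therefore tends to zero as $y\to x$. Since $\Pi_y-\Pi_x=\Pi_x(\Gamma_{x,y}-1)$, the functional $\tau\mapsto\langle\Pi_x\tau,\varphi\rangle$ on $\T^-_\gamma$ depends continuously on $x$, and $\langle F_x,\varphi\rangle$ is measurable. Next, \eqref{eq:model} gives
\begin{equation}\label{eq:Pi}
\|\Pi_y\tau\|_{y,\lambda}\leq\|\Pi\|\sum_{\zeta\in\A_\gamma}\lambda^\zeta|\tau|_\zeta,\qquad\tau\in\T^-_\gamma,
\end{equation}
and likewise for $\bar\Pi$ and $\Pi-\bar\Pi$. In particular $\|F_x\|_{x,1}\in L^p$. So $F$ is a germ, and so is $\bar F$. For $y=x+h$ we have
\begin{align*}
F_y-F_x&=\Pi_y\Delta_{\Gamma,h}f(x),\\
(F-\bar F)_y-(F-\bar F)_x&=\Pi_y\big(\Delta_{\Gamma,h}f-\Delta_{\bar\Gamma,h}\bar f\big)(x)+(\Pi_y-\bar\Pi_y)\Delta_{\bar\Gamma,h}\bar f(x).
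\end{align*}
Apply \eqref{eq:Pi}, average over $h\in Q(0,2\lambda)$, and enlarge this box to $Q(0,4\lambda)$ at the cost of a factor $2^{|\s|}$. Both bounds follow.
\end{proof}

\section{The reconstruction operator}\label{sec:reconstruction}

As in \cite{HR}, the regularity structure is now assumed to contain the polynomial structure, with $\T_\zeta=\bar\T_\zeta$ for $\zeta\in\N_0$, and all models act canonically on polynomials.

\begin{theorem}\label{thm:main}
Let $\gamma>0$, $1\leq p<\infty$ and $1\leq q\leq\infty$. Put $\alpha=\min(\A\setminus\N_0)\wedge\gamma$, where $\min\emptyset=\infty$. Let $\bar\alpha\leq\alpha$, with $\bar\alpha<\alpha$ if $q<\infty$. For every model $(\Pi,\Gamma)$ there is a unique continuous linear map $\Recon\colon\F^\gamma_{p,q}\to F^{\bar\alpha}_{p,q}$ such that
\begin{equation}\label{eq:bound}
\bigg\|\Big\|\sup_{\eta\in\B^r}\frac{|\langle\Recon f-\Pi_xf(x),\eta^\lambda_x\rangle|}{\lambda^\gamma}\Big\|_{L^q_\lambda}\bigg\|_{L^p}
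\lesssim\|\Pi\|\,\tn{f}.
\end{equation}
If $\bar\Recon$ is the map associated with a second model $(\bar\Pi,\bar\Gamma)$, then
\begin{equation}\label{eq:lipschitz}
\begin{aligned}
\bigg\|\Big\|\sup_{\eta\in\B^r}&\frac{|\langle\Recon f-\bar\Recon\bar f-\Pi_xf(x)+\bar\Pi_x\bar f(x),\eta^\lambda_x\rangle|}{\lambda^\gamma}\Big\|_{L^q_\lambda}\bigg\|_{L^p}\\
&\qquad\lesssim\|\Pi\|\,\tn{f;\bar f}+\|\Pi-\bar\Pi\|\,\tn{\bar f}.
\end{aligned}
\end{equation}
The constants depend neither on the models nor on $f$ and $\bar f$.
\end{theorem}

This contains \cite[Thm 5.1]{HR}. There $\gamma$ is not an integer, and the right hand sides are larger: they carry a factor $1+\|\Gamma\|$, and the second has the further term $\tn{\bar f}\,\|\bar\Pi\|\,\|\Gamma-\bar\Gamma\|$.

\begin{proof}
In the first three steps, $F$ is any germ with $\cN[\omega_F]<\infty$. For $n\geq0$, define
\[
\langle R_nF,\varphi\rangle=\int_{\R^d}\langle F_y,\rho^{2^{-n}}_y\varphi\rangle\dd y.
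\]
The integrand is bounded by $C_n\|\varphi\|_{\mathcal C^r}\|F_y\|_{y,1}$, and it vanishes unless $Q(y,1)$ meets the support of $\varphi$. Hence $R_nF$ is a distribution. It depends linearly on $F$.

\medskip
\textit{Step 1: The estimate at one scale.} Let $\lambda\in(0,1]$ and $n\in\{n_\lambda,n_\lambda+1\}$, so that $\mu=2^{-n}$ lies in $(\lambda/4,\lambda]$. By \eqref{eq:unity} applied to $F_x$,
\[
\langle R_nF-F_x,\eta^\lambda_x\rangle=\int_{\R^d}\langle F_y-F_x,\rho^\mu_y\eta^\lambda_x\rangle\dd y.
\]
Lemma \ref{lem:piece} with $z=y$, followed by \eqref{eq:compare}, gives
\begin{equation}\label{eq:onestep}
\|R_nF-F_x\|_{x,\lambda}\lesssim\omega_F(x,\lambda),\qquad n\in\{n_\lambda,n_\lambda+1\}.
\end{equation}

\medskip
\textit{Step 2: Existence.} Put $\xi_n=R_{n+1}F-R_nF$ and
\[
W(x,\lambda)=\|R_{n_\lambda}F-F_x\|_{x,\lambda}+\sum_{j\geq0}\|\xi_{n_\lambda+j}\|_{x,\lambda}.
\]
The two cases of \eqref{eq:onestep} and the triangle inequality show that $\|\xi_{n_\lambda}\|_{x,\lambda}\lesssim\omega_F(x,\lambda)$. By Proposition \ref{prop:gain},
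\[
\cN[W]\lesssim\Big(1+\sum_{j\geq0}2^{-j\gamma/2}\Big)\cN[\omega_F]\lesssim\cN[\omega_F].
\]
In particular, $W(x,\lambda)$ is finite for almost every $(x,\lambda)$. For such a pair, $(R_nF)_n$ is a Cauchy sequence for $\|\cdot\|_{x,\lambda}$. Thus, for test functions $\varphi$ supported in $Q(x,\lambda)$, the numbers $\langle R_nF,\varphi\rangle$ converge to a limit bounded by $C_{x,\lambda}\|\varphi\|_{\mathcal C^r}$.

The interiors of these boxes cover $\R^d$, since for each $z$ the pairs with $\|x-z\|_\s<\lambda$ form a set of positive measure. Using a finite partition of unity on each compact set, we see that $R_nF$ converges to a distribution $RF$. Telescoping gives $\|RF-F_x\|_{x,\lambda}\leq W(x,\lambda)$, and so
\begin{equation}\label{eq:germbound}
\cN\big[\|RF-F_x\|_{x,\lambda}\big]\lesssim\cN[\omega_F].
\end{equation}

\medskip
\textit{Step 3: Uniqueness.} Suppose that the left hand side of \eqref{eq:germbound} stays finite when $RF$ is replaced by $RF+\xi$. Then $\cN[\|\xi\|_{x,\lambda}]$ is finite. Proposition \ref{prop:gain} for the constant sequence $\xi$, with $j\to\infty$, shows that this number is zero. Hence $\xi$ vanishes in the interior of almost every box $Q(x,\lambda)$, and $\xi=0$.

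\medskip
\textit{Step 4: The two bounds.} For $f\in\F^\gamma_{p,q}$, let $F_x=\Pi_xf(x)$ and $\Recon f=RF$. By Proposition \ref{prop:germ} and Step 2, this is a well-defined linear map which satisfies \eqref{eq:bound}. By Step 3, it is the only such map. As each $R_n$ is linear, $\Recon f-\bar\Recon\bar f=R(F-\bar F)$. So \eqref{eq:lipschitz} follows from \eqref{eq:germbound} for the germ $F-\bar F$ and Proposition \ref{prop:germ}.

\medskip
\textit{Step 5: Regularity.} It remains to show that $\|\Recon f\|_{F^{\bar\alpha}_{p,q}}\lesssim\|\Pi\|\,\tn{f}$. Since $\B^{r'}\subset\B^r$, it suffices to bound the two terms of \eqref{eq:Fnorm} with $r$ in place of $r'$. Write $E(x,\lambda)=\lambda^{-\gamma}\|\Recon f-\Pi_xf(x)\|_{x,\lambda}$ and
\[
\A'=\{\zeta\in\A_\gamma\colon\zeta>\bar\alpha\ \text{ or }\ \zeta\geq\alpha\}.
\]
If $\zeta\in\A_\gamma\setminus\A'$, then $\zeta\in\N_0$ and $\zeta\leq\bar\alpha$. In that case $\Pi_x\Q_\zeta f(x)$ is a polynomial which is annihilated by $\eta^\lambda_x$ for all $\eta\in\B^r_{\bar\alpha}$. As $\bar\alpha\leq\gamma$, we obtain for these $\eta$
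\[
\lambda^{-\bar\alpha}|\langle\Recon f,\eta^\lambda_x\rangle|
\leq E(x,\lambda)+\|\Pi\|\sum_{\zeta\in\A'}\lambda^{\zeta-\bar\alpha}|f(x)|_\zeta.
\]
For $\zeta\in\A'$ the exponent $\zeta-\bar\alpha$ is non-negative, and it is positive if $q<\infty$. Hence $\lambda^{\zeta-\bar\alpha}\in L^q_\lambda$. Together with \eqref{eq:bound}, this bounds the first term of \eqref{eq:Fnorm}.

For the second term, apply Lemma \ref{lem:local} with $\theta=\lambda=1$, average over $\mu\in[1/2,1]$, and use \eqref{eq:Pi}:
\begin{align*}
\|\Recon f\|_{x,1}&\lesssim\fint_{Q(x,2)}\int_{1/2}^1\|\Recon f\|_{y,\mu}\dd\mu\dd y\\
&\lesssim\fint_{Q(x,2)}\Big(\|E(y,\lambda)\|_{L^q_\lambda}+\|\Pi\|\sum_{\zeta\in\A_\gamma}|f(y)|_\zeta\Big)\dd y.
\end{align*}
By \eqref{eq:bound}, the last integrand has $L^p$-norm $\lesssim\|\Pi\|\,\tn{f}$, and averaging over $Q(x,2)$ does not increase this norm.
\end{proof}

\begin{remark}
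The last display also shows that $\|\Recon f\|_{x,1}$ is bounded in $x$. Hence $\Recon f$ is a tempered distribution.
\end{remark}

\begin{remark}
The convention that integer homogeneities carry only polynomials is spelled out in \cite[Sec.\ 6]{HR}. We used it only in Step 5, and only when $\alpha>0$, since otherwise $\A'=\A_\gamma$. For $\alpha>0$ the statement itself requires it. To see this, take $\gamma<1$ and add to the polynomial structure a $\G$-invariant symbol $\tau$ of homogeneity $0$, with $\Pi_x\tau=b$ an arbitrary bounded measurable function. For a test function $u$, the reconstruction of $u\tau$ is $ub$, which need not have any positive regularity.
\end{remark}

\section{A note on Besov norms}\label{sec:besov}

Exchange the order of the $L^p$-norm and the $L^q_\lambda$-norm everywhere above. Definition \ref{def:F} then gives the Besov spaces of \cite{HL}, and Definition \ref{def:modelled} gives the spaces $\D^\gamma_{p,q}$ of \cite[Sec.\ 8]{HR}. For these spaces the reconstruction theorem is known from \cite{HL} and \cite[Sec.\ 8]{HR}. Our argument recovers it without any maximal inequality.

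\begin{corollary}
With the order of the two norms exchanged, Theorem \ref{thm:main} holds for all $1\leq p,q\leq\infty$.
\end{corollary}

\begin{proof}
For each fixed $\lambda$, the operator $A$ is a contraction on $L^p$. Proposition \ref{prop:gain} therefore follows from Lemma \ref{lem:local} with $\theta=1$. Sections \ref{sec:modelled} and \ref{sec:reconstruction} carry over unchanged, except that at the end of Step 5 one takes the $L^p$-norm inside the integral over $\mu$ before applying H\"older's inequality in $\mu$.
\end{proof}

\end{document}
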